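\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\begin{document}

\title{Explicit Capacity-Achieving Codes for Arbitrarily Varying and Myopic Channels via Soft Covering and Randomness Recycling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit codes for arbitrarily varying channels with input and state constraints. The codes are deterministic, are constructed, encoded and decoded in polynomial time, and have exponentially small average error probability. Against an oblivious jammer they achieve the capacity found by Csisz\'ar and Narayan, for every channel to which that theorem assigns a positive capacity. Efficient codes were previously known under a stronger form of nonsymmetrizability, or for special channels such as additive ones. The same codes withstand a sufficiently myopic jammer, who observes the entire codeword through a noisy channel. In particular, they achieve the capacity $1-h_2(p)$ against a fraction $p$ of bit flips chosen after observing a binary symmetric channel with crossover probability $q\in(p,1/2]$. Soft covering hides part of the message from the jammer, and this part is recycled as the key of a secret interleaver.
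\end{abstract}

\section{Introduction}

In an arbitrarily varying channel (AVC), a jammer who knows the code selects the state of the channel at every use \cite{BBT}. Ahlswede \cite{Ahl} and Csisz\'ar and Narayan \cite{CN} determined the capacity for an oblivious jammer, the latter under cost constraints. Sarwate \cite{Sar} introduced the myopic jammer, who sees a noisy copy of the whole codeword before acting. Dey, Jaggi and Langberg \cite{DJL} showed that, for bit flips, a sufficiently noisy copy is of no use to the jammer.

These results rest on random codebooks of exponential size. Efficient coding is hard mainly because of the state constraint: the jammer can spend its budget on the inner blocks of a concatenated code, or on a prefix that carries a key. Guruswami and Smith \cite{GS} overcame this for oblivious additive errors. Dey \emph{et al.} \cite{DS} gave polynomial-time codes for oblivious AVCs that satisfy a stronger condition than that of \cite{CN}, called strong Dobrushin--Stambler nonsymmetrizability. Efficient codes are also known for myopic erasures \cite{LK} and for space-bounded jammers \cite{SS}. To our knowledge, the general oblivious AVC and the myopic bit-flip channel have remained open.

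We settle both problems.
\begin{itemize}
\item For a general myopic AVC, we give deterministic polynomial-time codes with exponentially small error. They approach the worst-case mutual information of any nonsymmetrizable input distribution, provided that it exceeds the mutual information leaked to the jammer (Theorem~\ref{th:det}).
\item For oblivious AVCs, these codes achieve the capacity of \cite{CN}. With private randomness at the encoder, the same rates are achieved for worst-case messages (Corollary~\ref{cor:obl}).
\item For a fraction $p$ of bit flips, they achieve the capacity $1-h_2(p)$ whenever the observation channel leaves more than $h_2(p)$ bits of equivocation per symbol (Corollary~\ref{cor:bin}).
\end{itemize}

The mechanism comes from the work of Chou, Bloch and Kliewer on coordination \cite{CBK}. When a code performs soft covering, the channel output looks i.i.d.\ while part of the input randomness stays almost independent of that output. They recycle this part from block to block. Here the output in question is the jammer's observation, and we use the hidden part twice. It carries the key of an interleaver to the receiver, in positions that the jammer cannot locate. It also \emph{supplies} that key, so that the encoder needs no randomness. We do not use polar codes.

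\begin{rem}
Scrambling with a secret permutation is due to Lipton \cite{Lip}, and hiding its description in secret control blocks is due to \cite{GS}. Our interleaver is a randomized form of that of Alon, Edmonds and Luby \cite{AEL}. Comparing candidates pairwise follows \cite{CN}, and our concentration argument for soft covering is that of Cuff \cite{Cuff}. The new difficulty is that, on a general AVC, the jammer can forge control blocks, so the receiver obtains several keys. We show that every false key comes from a short list determined by the jammer's view. Decoding with a false key then produces a word that the jammer could have chosen alone, and nonsymmetrizability eliminates such words.
\end{rem}

Sections~\ref{s:not} and~\ref{s:rev} fix notation and recall the model. Section~\ref{s:priv} builds a code with a private key, and Section~\ref{s:det} removes the key by recycling. Section~\ref{s:con} lists what remains open.

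\section{Notation}\label{s:not}

We write $[m]=\{1,\dots,m\}$. Logarithms are binary and $h_2$ is the binary entropy. Two distributions are \emph{within} $\eta$ if their $\ell_1$ distance is at most $\eta$. Distributions and channels act on strings as products. For a function $f$ of letters and strings of length $m$, we set $\av f(x,y)\triangleq\frac1m\sum_k f(x_k,y_k)$, and similarly for other numbers of arguments.

We use the inequalities of Hoeffding, Bernstein and McDiarmid. The last states that $\PP[f\geq\EE f+t]\leq\exp(-2t^2/\sum c_i^2)$ if changing the $i$th of the independent arguments of $f$ changes $f$ by at most $c_i$. We also use the Chernoff bound: a sum $T$ of independent variables in $[0,a]$ with $\EE T\leq\mu\leq t$ satisfies
\begin{equation}\label{e:ch}
\PP[T\geq t]\leq(e\mu/t)^{t/a}.
\end{equation}

\section{Review of oblivious and myopic jamming}\label{s:rev}

\subsection{Channel Model}

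\begin{defn}
A myopic AVC consists of channels $q_{Z|X}$ and $q_{Y|XS}$ over finite alphabets, costs $g:\mc X\to[0,1]$ and $\ell:\mc S\to[0,1]$ that each vanish somewhere, and budgets $\Gamma,\Lambda\in(0,1]$. It operates as follows:
\begin{itemize}
\item the encoder sends $x\in\mc X^n$ with $\av g(x)\leq\Gamma$;
\item the jammer observes the output $z$ of $q_{Z|X}$ and picks $s\in\mc S^n$ with $\av\ell(s)\leq\Lambda$, as an arbitrary function of $z$;
\item the decoder observes the output $y$ of $q_{Y|XS}$.
\end{itemize}
The AVC is oblivious if $|\mc Z|=1$.
\end{defn}
The encoder and decoder share no randomness. Randomized jammers are mixtures of deterministic ones and need no separate treatment.

\subsection{Symmetrizability and Capacity}

\begin{defn}\label{d:adm}
For an input distribution $q_X$, let $\mc P$ be the set of laws
$$q_X(x)\,q_{Z|X}(z|x)\,p(x',s|z)\,q_{Y|XS}(y|x,s),$$
where $x'\in\mc X$ and the channel $p$ is arbitrary subject to $\EE\ell(S)\leq\Lambda$. Let $C(q_X)\triangleq\min_{\mc P}I(X;Y)$. We call $q_X$ \emph{symmetrizable} if $(X,X',Y)$ and $(X',X,Y)$ have the same distribution under some law in $\mc P$. We call it \emph{admissible} if it is not symmetrizable, $\EE g(X)<\Gamma$, and $I(X;Z)<C(q_X)$.
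\end{defn}
Here $X'$ stands for a forged codeword. Symmetrizability for myopic jammers is studied in \cite{Bud}.

For an oblivious AVC, let $\Lambda_0(q_X)$ be the minimum of $\sum_{x,s}q_X(x)U(s|x)\ell(s)$ over channels $U$ such that
$$\sum_sU(s|x')q_{Y|XS}(y|x,s)=\sum_sU(s|x)q_{Y|XS}(y|x',s)$$
for all $x,x',y$. Set $\Lambda_0=\infty$ if no such $U$ exists. Let $\Lambda^*$ be the maximum of $\Lambda_0(q_X)$ subject to $\EE g(X)\leq\Gamma$.

\begin{thm}[\cite{CN}]\label{th:cn}
For deterministic codes and average error, an oblivious AVC has capacity zero if $\Lambda^*<\Lambda$. If $\Lambda^*>\Lambda$, its capacity is
$$\max\{C(q_X):\EE g(X)\leq\Gamma,\ \Lambda_0(q_X)\geq\Lambda\}>0.$$
\end{thm}

\begin{thm}[\cite{DJL}]
Suppose that the jammer observes a binary symmetric channel with crossover probability $q\leq1/2$ and flips at most a fraction $p<q$ of the bits. Then the capacity is $1-h_2(p)$.
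\end{thm}

\section{Coding with a Private Key}\label{s:priv}

Informally, the message is cut into symbols, each encoded by a soft covering code of constant length $b$. A secret interleaver spreads the jammer's budget evenly over these inner codewords. A few secretly chosen segments are then overwritten with a description of the interleaver and a syndrome of the message. The receiver lists the plausible descriptions, decodes under each, and compares the results pairwise.

\subsection{Coding Scheme}

Fix an admissible $q_X$, and rates $R_0>I(X;Z)$ and $R_1>0$ with $R\triangleq R_0+R_1<C(q_X)$. Let $q_Z$ and $q_{X|Z}$ be the induced distributions, and discard letters with $q_Z(z)=0$. Define
$$\nu_{z,s}(x,y)\triangleq q_{X|Z}(x|z)\,q_{Y|XS}(y|x,s).$$
The decoder uses two scores, provided by the next lemma (Appendix~\ref{a:score}).

\begin{lem}\label{l:score}
There are $\epsilon_0,\gamma\in(0,1]$, a positive $\epsilon\leq\min\{\epsilon_0,\gamma,(\Gamma-\EE g(X))/3\}$, and rational-valued functions $d(x,y)$ and $F(x,x',y)\in[-1,1]$ with
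\begin{equation}\label{e:score}
\sum_xq_X(x)2^{d(x,y)}\leq1,\quad F(x,x',y)=-F(x',x,y),
\end{equation}
and with the following property. Call a string $z$ \emph{typical} if its type is within $\epsilon$ of $q_Z$. Let $\bar d(z,s)$ and $\bar F(z,s,x')$ be the means of $d(X,Y)$ and $F(X,x',Y)$ under $\nu_{z,s}$. If $z$ is typical and $\av\ell(s)\leq\Lambda+\epsilon$, then for every string $x'$,
$$\av{\bar d}(z,s)\geq R+5\epsilon_0,\qquad\av{\bar F}(z,s,x')\geq3\gamma.$$
\end{lem}

A word $x$ \emph{matches} $y$ if $\av d(x,y)\geq R+\epsilon_0$, and \emph{strongly matches} $y$ if $\av d(x,y)\geq R+2\epsilon_0$. It \emph{beats} $x'$ against $y$ if $\av F(x,x',y)>0$. Set
$$\tau\triangleq\min\Big\{\frac{\epsilon_0}{2\max|d|},\frac\gamma{10},\epsilon\Big\}.$$
Changing a fraction $\tau$ of the positions moves $\av d$ by at most $\epsilon_0$ and $\av F$ by at most $2\tau$. Fix a power of two $\kappa\leq\tau^2R_1/(12R)$, and put $\alpha\triangleq\kappa\epsilon/4$ and $\delta_1\triangleq\alpha/32$.

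\emph{Inner code.} Let $\mc V=\{0,1\}^{\lceil bR_1\rceil}$, $\mc W=\{0,1\}^{\lceil bR_0\rceil}$ and $\mc U=\mc V\times\mc W$. An inner code is a map $\phi:\mc U\to\mc X^b$, and we call $v$ the \emph{label} of the index $(v,w)$. Let $p_v$ be the law of $(W,X,Z)$ when $W$ is uniform, $X=\phi(v,W)$, and $Z$ is the observation of $X$. A string $z$ is \emph{regular} for $v$ if, for every $k\in[b]$, the law of $X_k$ given $Z=z$ under $p_v$ is within $b^{-2}$ of $q_{X|Z}(\cdot|z_k)$.

Given a threshold $\theta$, a word is \emph{heavy} for $(z,s)$ if it matches $Y$ with $\nu_{z,s}$-probability greater than $\theta$. For $\mc R\subset\mc U$, define three sets of quadruples $(z,s,x,y)$ of length $b$:
\begin{itemize}
\item $E_0$: either $z$ is not typical, or $\av d(x,y)<\av{\bar d}(z,s)-\epsilon$, or $\av g(x)>\EE g(X)+\epsilon$;
\item $E_1(\mc R)$: for some $u\in\mc R$, $\phi(u)$ matches $y$ and $\av F(x,\phi(u),y)<\av{\bar F}(z,s,\phi(u))-\epsilon$;
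\item $E_2(\mc R)$: for some $u\in\mc R$, $\phi(u)$ matches $y$ and is not heavy for $(z,s)$.
\end{itemize}
The next lemma is proved in Appendix~\ref{a:inner}.

\begin{lem}\label{l:inner}
There are constants $L$, $\theta\in(0,1]$ and $c_0>0$ such that, for all large $b$ and $\eta\triangleq2^{-c_0b}$, some $\phi$ has the following properties.
\begin{enumerate}
\item[(a)] Every $y$ is matched by $\phi(u)$ for at most $L$ indices $u$.
\item[(b)] For all $(z,s)$, $\nu_{z,s}[E_1(\mc U)]\leq\eta$ and $\nu_{z,s}[E_2(\mc U)]\leq\delta_1$.
\item[(c)] For all $v$, the law of $Z$ under $p_v$ is within $\eta$ of $q_Z^b$, and $Z$ is regular except with probability $\eta$.
\item[(d)] For all $v$, with $Y$ drawn from $q_{Y|XS}(\cdot|X,s)$,
\begin{align*}
\EE\max_s\,p_v\big[E_0\cup E_1(\mc U\setminus\{(v,W)\})\,\big|\,Z\big]&\leq\eta,\\
\EE\max_s\,p_v\big[E_2(\mc U\setminus(\{v\}\times\mc W))\,\big|\,Z\big]&\leq\delta_1+\eta.
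\end{align*}
\end{enumerate}
\end{lem}
By (a), at most $L/\theta$ indices have codewords that are heavy for a given $(z,s)$. The inner code does not depend on $n$ and can be found by exhaustive search.

\emph{Outer components.} These are standard; see Appendix~\ref{a:outer}.

\begin{lem}\label{l:outer}
The following objects can be constructed and used in deterministic polynomial time.
\begin{enumerate}
\item[(a)] For every $\rho'>0$, some $\delta>0$, and all large $N$: a binary matrix $H$ with $N$ columns and at most $\rho'N$ rows, such that any vector of weight at most $\delta N$ can be recovered from its syndrome.
\item[(b)] For all $\alpha$ and $L'$, some $\rho>0$ and $J$, all large $m$, and then all large $M$: a code $\Psi:\{0,1\}^{\lfloor\rho mM\rfloor}\to(\{0,1\}^m)^M$ whose distinct codewords agree in at most $\alpha M/4$ coordinates. Given $M$ lists of size at most $L'$, at most $J$ codewords have $\alpha M/4$ or more coordinates in their lists, and these can be found.
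\item[(c)] For every large power of two $b$, and a sequence of sizes $M$ with consecutive ratios tending to one: a simple $b$-regular bipartite graph with $M$ vertices per side and no $4$-cycle. For any $[0,1]$-valued function on one side, at most $\lambda_bM/t^2$ vertices on the other side have a neighborhood average exceeding the mean by more than $t$, where $\lambda_b\to0$ as $b\to\infty$.
\end{enumerate}
\end{lem}

Apply (b) with $L'=L/\theta$ and alphabet $\mc V$. Apply (a) with $\rho'=\min\{\kappa/2,\rho R_1/(2R)\}$ and $N=M\log|\mc U|$, and decrease $\delta$ so that $\delta\leq\tau\delta_1/2$. \emph{All constants so far are independent of $b$.} We now take $b$ to be a large power of two, and then let $n$ grow.

Take the largest available $M$ with $Mb\leq n$, and fill the $o(n)$ extra positions with a letter of zero cost. The observations of these positions are independent of everything else, so we may fix them. We may therefore assume that $n=Mb$, provided that we allow $\av\ell(s)\leq\Lambda+\epsilon/4$.

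\emph{Interleaver.} Positions are pairs $(j,k)\in[M]\times\mathbb Z_b$, and those with a given $j$ form \emph{segment} $j$. Let $\mathsf{nb}(j,\cdot)$ enumerate the neighbors of the left vertex $j$. For a vector of shifts $h\in\mathbb Z_b^M$, define the \emph{blocks}
$$B_i(h)\triangleq\{(j,k):\mathsf{nb}(j,k+h_j)=i\},\qquad i\in[M].$$
Block $i$ has one position in each segment adjacent to $i$, and we order its positions by $j$. For $u\in\mc U^M$, let $x(u,h)$ be the word equal to $\phi(u_i)$ on $B_i(h)$ for every $i$.

Group the segments into $M'=\lfloor\kappa M\rfloor$ runs of $1/\kappa$ consecutive segments, leaving fewer than $1/\kappa$ over. The key is $K=(h,\pi,r)$, where $\pi$ selects one \emph{control segment} in each run and $r\in\mc W^{M'}$. For large $b$, a pair $(h,Hu)$ has fewer than $\rho M\log|\mc V|$ bits, so we may apply $\Psi$ to it after padding with zeros. Algorithms~\ref{al:enc} and~\ref{al:dec} describe the code.

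\begin{algorithm}[t]
\caption{Encoding}\label{al:enc}
\begin{algorithmic}[1]
\REQUIRE Message $u=(v_i,w_i)_{i\in[M]}$ and key $K=(h,\pi,r)$
\STATE $\sigma\leftarrow Hu$, $c\leftarrow(h,\sigma)$, $x^\circ\leftarrow x(u,h)$
\STATE Form $x$ from $x^\circ$ by overwriting the control segment $j$ of each run $t$ with $\phi(\Psi(c)_j,r_t)$
\STATE Send $x$ if $\av g(x)\leq\Gamma$, and a word of zero cost otherwise
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Decoding}\label{al:dec}
\begin{algorithmic}[1]
\REQUIRE Received word $y$
\STATE For each $j$, let $T_j$ be the set of labels of the indices whose codewords strongly match $y$ on segment $j$
\FOR{each $c'=(h',\sigma')$ with $\Psi(c')_j\in T_j$ for at least $3\alpha M/4$ values of $j$}
\STATE For each $i$, among the indices whose codewords strongly match $y$ on $B_i(h')$, let $\hat u_i$ be the one whose codeword beats all the others there (arbitrary if none does)
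\STATE Correct $\hat u$ to a vector $u'$ with $Hu'=\sigma'$, and discard $c'$ if this fails
\STATE Discard $c'$ if $\phi(u'_i)$ fails to strongly match $y$ on $B_i(h')$ for more than $\kappa M$ values of $i$
\ENDFOR
\STATE Output the $u'$ of the remaining candidate whose word $x(u',h')$ beats those of all other remaining candidates against $y$ (fail if there is none)
\end{algorithmic}
\end{algorithm}

\subsection{Scheme Analysis}

Fix $v=(v_i)$ and a jammer, and let $w=(w_i)$ and $K$ be independent and uniform. We analyze the encoder that always sends $x$, and count a violation of the input constraint as an error.

It helps to transmit the overwritten letters virtually. Let $z^\circ$ be an observation of $x^\circ$, with restriction $z_i^\circ$ to block $i$, and let $z^\star$ be an observation of the control words. The jammer sees $z$, which equals $z^\star$ on control segments and $z^\circ$ elsewhere, and picks $s$. Let $y^\circ$ be the output for $(x^\circ,s)$. The received word $y$ equals $y^\circ$ outside the control segments.

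Let $\PP$ be the law of this experiment. Let $\PP_1$ be the law obtained when $z^\star$ is instead drawn i.i.d.\ from $q_Z$, independently of $(u,K,z^\circ)$. Let $\PP_2$ be the law obtained when $z^\circ$ is also replaced in this way. An event is \emph{$k$-rare} if its probability is at most $2^{-M/b^k}$ for all large $M$. A constant number of events of probability $\exp(-\Omega(M/b^2))$, with constants independent of $b$, have a $3$-rare union.

Soft covering allows us to pass between the three laws.

\begin{lem}\label{l:tr}
Fix $k\geq1$ and let $\beta=b^{-k}$. For large $b$, a product of at most $M$ laws, each within $\eta$ of $q_Z^b$, is a sum $p'+p''$ of nonnegative measures such that $p''$ has mass at most $2^{-\beta M}$ and $p'$ is at most $2^{O(b^{1-k})M}$ times the i.i.d.\ law.

Consequently, for $k\in\{3,6\}$, an event that involves neither the control words nor the outputs $y$ on control segments, and is $k$-rare under $\PP_1$, is $(k+3)$-rare under $\PP$. An event determined by $(h,\pi,z^\circ,z^\star)$ that is $k$-rare under $\PP_2$ is $(k+3)$-rare under $\PP_1$.
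\end{lem}
\begin{proof}
Write each factor as its minimum with $q_Z^b$ plus an excess. The excess has mass at most $\eta$ and is pointwise at most $(\min q_Z)^{-b}q_Z^b$. Expand the product. By \eqref{e:ch}, the terms with more than $\beta M$ excess factors have total mass at most $(e\eta/\beta)^{\beta M}\leq2^{-\beta M}$. There are at most $2^{h_2(\beta)M}$ other terms, each at most $(\min q_Z)^{-b\beta M}$ times the i.i.d.\ law. This proves the first claim.

Under $\PP$ and given $(u,h,\pi,z^\circ)$, the pieces of $z^\star$ are independent, because the $r_t$ are. Under $\PP_1$ and given $(h,\pi,z^\star)$, the $z_i^\circ$ are independent, because the $w_i$ are. In both cases Lemma~\ref{l:inner}(c) applies to every factor. Taking $\beta=b^{-k-2}$ bounds the probability of the event by
$$2^{-M/b^{k+2}}+2^{O(b^{-k-1})M}\,2^{-M/b^k}\leq2^{-M/b^{k+3}}.\qedhere$$
\end{proof}

Let $\mc L_j$ be the set of labels of the indices whose codewords are heavy for the restriction of $(z,s)$ to segment $j$. Let $\mc K$ be the set of all $c'$ with $\Psi(c')_j\in\mc L_j$ for at least $\alpha M/4$ values of $j$. Then $|\mc K|\leq J$, and $\mc K$ depends only on $(z,s)$. It will contain all the false keys.

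\begin{lem}\label{l:key}
Outside an event that is $3$-rare under $\PP_2$:
\begin{enumerate}
\item[K1.] $z$ is typical;
\item[K2.] at most $\delta M/4$ blocks $B_i(h)$ have $\av\ell(s)>\Lambda+\epsilon$;
\item[K3.] at least $\alpha M$ control segments have $\av\ell(s)\leq\Lambda+\epsilon$;
\item[K4.] every $(h',\sigma')\in\mc K$ has $h'_j=h_j$ for at most $\kappa M$ values of $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Under $\PP_2$, $z$ is i.i.d.\ and independent of $(h,\pi)$. Hoeffding's inequality gives K1. Now fix $z$, and hence $s$ and $\mc K$.

By Lemma~\ref{l:outer}(c), for all but $16\lambda_bM/\epsilon^2$ blocks the adjacent segments have average cost at most $\Lambda+\epsilon/2$. Such a block takes an independent uniform position from each of these segments. Its cost therefore exceeds $\Lambda+\epsilon$ with probability at most $e^{-\epsilon^2b/2}$. For large $b$, the count in K2 has mean at most $\delta M/8$. One shift affects at most $b$ blocks, so McDiarmid's inequality gives K2.

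By Markov's inequality, at least $3\epsilon M/8$ segments have cost at most $\Lambda+\epsilon$. The count in K3 is thus a sum of independent indicators with mean at least $3\alpha M/2-1$. The count in K4 is binomial with mean $M/b$ for each element of $\mc K$. Hoeffding's inequality gives both claims.
\end{proof}

We next consider the inner codewords that were actually used. Let $\mc A\triangleq[\lfloor\tau^2M\rfloor]$. These blocks are singled out only for the needs of Section~\ref{s:det}. Call block $i$ \emph{faulty} if $z_i^\circ$ is not regular for $v_i$, or if the restriction of $(z^\circ,s,x^\circ,y^\circ)$ to $B_i(h)$ lies in $E_0\cup E_1(\mc U\setminus\{u_i\})$.

\begin{lem}\label{l:al}
Outside an event that is $3$-rare under $\PP_1$:
\begin{enumerate}
\item[D1.] at most $\delta M/4$ blocks outside $\mc A$ are faulty;
\item[D2.] at most $\delta M/4$ blocks in $\mc A$ are faulty.
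\end{enumerate}
Outside an event that is $3$-rare under $\PP$:
\begin{enumerate}
\item[C.] for at most $3\delta_1M$ control segments $j$, the restriction of $(z,s,x,y)$ lies in $E_0\cup E_2(\mc U\setminus(\{\Psi(c)_j\}\times\mc W))$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_i$ be the maximum, over state strings, of the conditional probability that block $i$ is faulty given $z_i^\circ$. The $\xi_i$ are independent and have mean at most $2\eta$ by Lemma~\ref{l:inner}(c),(d). So $\sum\xi_i\leq\delta M/8$ except with probability $\exp(-\Omega(M))$.

Under $\PP_1$, condition on $(h,\pi,z^\circ,z^\star)$. This fixes $s$, and the blocks are then faulty independently, with probabilities at most $\xi_i$. Hoeffding's inequality gives D1 and D2.

For C, work under $\PP$ and first condition on $(u,h,\pi,z^\circ)$, which fixes the control labels. Repeat the same two steps for the control segments, with $r_t$ in place of $w_i$. The corresponding $\xi$'s have mean at most $\delta_1+2\eta$.
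\end{proof}

We now consider sets of positions that are not blocks of the true interleaver. A position is \emph{spoiled} if it lies in a control segment, in a block of $\mc A$, or in a block $i$ with $z_i^\circ$ not regular. It is \emph{$h'$-spoiled} if it is spoiled or lies in a segment with $h'_j=h_j$.

To \emph{repair} a set of positions, start from $(z,s,x^\circ,y^\circ)$ on that set. At each spoiled position, replace the last two letters by a fresh sample from $\nu_{z,s}$ for the letters $z,s$ at that position. The \emph{$h'$-repair} does this at each $h'$-spoiled position. Repairs are used only in the analysis.

\begin{lem}\label{l:mis}
Outside an event that is $3$-rare under $\PP_1$:
\begin{enumerate}
\item[M1.] at most $3\delta_1M$ segments have their repair in $E_2(\mc U)$;
\item[M2.] for every $(h',\sigma')\in\mc K$, at most $2\kappa M$ of the sets $B_i(h')$ have their $h'$-repair in $E_1(\mc U)$.
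\end{enumerate}
\end{lem}
\begin{proof}
Condition on $(h,\pi,z^\circ,z^\star)$. This fixes $z$, $s$, $\mc K$ and all spoiled positions. The restrictions of $(x^\circ,y^\circ)$ to the blocks $B_i(h)$ are independent. At an unspoiled position, the pair of letters has a law within $b^{-2}$ of $\nu_{z,s}$.

The positions of a segment lie in distinct blocks. The same holds for the positions of $B_i(h')$ that are not $h'$-spoiled. Indeed, such a position $(j,k)$ lies in the true block $\mathsf{nb}(j,k+h_j)$, which differs from $i$ because $h_j\neq h'_j$. Two such positions in the same true block would give a $4$-cycle.

Every repair therefore has independent coordinates, and a law within $1/b$ of the product law $\nu_{z,s}$. By Lemma~\ref{l:inner}(b), the two counts have means at most $(\delta_1+1/b)M$ and $(\eta+1/b)M$. One true block affects at most $b$ of the sets, and the fresh samples of one set affect only that set. McDiarmid's inequality and a union bound over $\mc K$ complete the proof.
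\end{proof}

\begin{lem}\label{l:ok}
If K1--K4, D1, D2, C, M1 and M2 hold, then $\av g(x)\leq\Gamma$ and Algorithm~\ref{al:dec} outputs $u$.
\end{lem}
\begin{proof}
By D1 and D2, $\av g(x)\leq\EE g(X)+\epsilon+\delta/2+\kappa\leq\Gamma$. We prove the second claim in four steps.

\emph{1) The true pair $c$ is listed.} By K3, C and Lemma~\ref{l:score}, at least $\alpha M-3\delta_1M\geq3\alpha M/4$ control segments have $\av d(x,y)\geq R+4\epsilon_0$. Each of them has $\Psi(c)_j\in T_j$.

\emph{2) The pair $c$ yields $u$ and is not discarded.} The control segments have density at most $\kappa\leq\tau/2$. By Lemma~\ref{l:outer}(c), at most $4\lambda_bM/\tau^2\leq\delta M/4$ blocks have more than $\tau b$ overwritten positions. Exclude these blocks, the faulty ones, and those counted in K2. At most $\delta M$ blocks are excluded.

On any other block, $\av d(x^\circ,y^\circ)\geq R+4\epsilon_0$, so $\phi(u_i)$ strongly matches $y$. If $u'\neq u_i$ and $\phi(u')$ strongly matches $y$, then it matches $y^\circ$. Since the block is not faulty,
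$$\av F(\phi(u_i),\phi(u'),y)\geq3\gamma-\epsilon-2\tau>0.$$
By antisymmetry of $F$, $\hat u_i=u_i$. Hence $\hat u$ has at most $\delta N$ wrong bits and is corrected to $u$. As $\delta\leq\kappa$, the candidate is kept.

\emph{3) Every listed $c'\neq c$ belongs to $\mc K$.} Call segment $j$ exceptional if $T_j\not\subset\mc L_j\cup\{\Psi(c)_j\}$. By C, at most $3\delta_1M$ control segments are exceptional.

Consider a non-control segment with at most $\tau b$ spoiled positions. A word that strongly matches $y$ there also matches the repaired output. So the segment is exceptional only if its repair lies in $E_2(\mc U)$, and M1 leaves at most $3\delta_1M$ such segments.

Any other non-control segment has more than $\tau b/2$ positions in blocks of $\mc A$, or more than $\tau b/2$ in irregular blocks outside $\mc A$. By Lemma~\ref{l:outer}(c), the first case occurs at most $16\lambda_bM/\tau^2\leq\delta_1M$ times. By D1, the second occurs at most $\delta M/(2\tau)\leq\delta_1M$ times.

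In all, at most $8\delta_1M=\alpha M/4$ segments are exceptional. Also, $\Psi(c')$ and $\Psi(c)$ agree in at most $\alpha M/4$ coordinates. Of the $3\alpha M/4$ coordinates with $\Psi(c')_j\in T_j$, at least $\alpha M/4$ therefore lie in $\mc L_j$.

\emph{4) The word $x^\circ$ beats the word $x'=x(u',h')$ of every remaining $c'\neq c$.} By Step 3, K4 and D1, the fraction of $h'$-spoiled positions is at most $\kappa+\tau^2+\delta/4+\kappa\leq2\tau^2$. So at most $2\tau M$ sets $B_i(h')$ contain more than $\tau b$ of them. Exclude these sets, those counted in M2, and those on which $x'$ does not strongly match $y$. At most $(2\tau+3\kappa)M\leq3\tau M$ sets are excluded.

On any other set, $x'$ matches the repaired output, and the $h'$-repair is not in $E_1(\mc U)$. On that set,
$$\av F(x^\circ,x',y)\geq\av{\bar F}(z,s,x')-\epsilon-2\tau.$$
On an excluded set the loss is at most $2$. Averaging over all sets, and using K1 and Lemma~\ref{l:score}, we obtain
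$$\av F(x^\circ,x',y)\geq3\gamma-\epsilon-8\tau>0.$$
By antisymmetry, $c$ is the only candidate that beats all others.
\end{proof}

\begin{thm}\label{th:priv}
Let $q_X$ be admissible, $R_0>I(X;Z)$, $R_1>0$ and $R_0+R_1<C(q_X)$. With a private uniform key, Algorithms~\ref{al:enc} and~\ref{al:dec} run in polynomial time and convey $v$ and $w$ at rates at least $R_1-o(1)$ and $R_0-o(1)$. For uniform $w$, the error probability is $2^{-\Omega(n)}$, uniformly over $v$ and over all jammers, including jammers that know $v$.
\end{thm}
\begin{proof}
By Lemmas~\ref{l:tr}--\ref{l:mis}, each hypothesis of Lemma~\ref{l:ok} fails only on an event that is $9$-rare under $\PP$. The inner code has constant size, the lists $T_j$ have size at most $L$, and there are at most $J$ candidates. The running time follows from Lemma~\ref{l:outer}.
\end{proof}

\section{Deterministic Coding by Randomness Recycling}\label{s:det}

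The labels $v_i$ are almost invisible to the jammer, so we recycle them to form the key. The key then depends on the very message whose transmission it protects. We break this circularity by combining two groups of labels, either of which makes the key uniform.

\subsection{Coding Scheme}

Let $\mc A'$ be the $|\mc A|$ blocks that follow $\mc A$, and let $m=|\mc A|\log|\mc V|$. View
$$a\triangleq(v_i)_{i\in\mc A},\qquad a'\triangleq(v_i)_{i\in\mc A'}$$
as elements of $\mathbb F_{2^m}$, a field that can be constructed in deterministic polynomial time \cite{Sho}. Since $b$ and $1/\kappa$ are powers of two, keys correspond to bit strings of a fixed length $|K|$. The encoder takes $K$ to be the first $|K|$ bits of the product $aa'$ and runs Algorithm~\ref{al:enc}. The decoder is unchanged.

For large $b$ and $n$, we have $|K|\leq2\kappa Rn$, $|\sigma|\leq\kappa Rn$ and $m\geq\tau^2R_1n-O(b)$. The choice of $\kappa$ gives
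\begin{equation}\label{e:len}
|K|+|\sigma|\leq m/3.
\end{equation}

\subsection{Scheme Analysis}

Let $u$ be uniform. We generate $z_i^\circ$ as an observation of $\phi(u_i)$ before placing it in the word, so that it is defined without reference to $K$. For $\mc G\in\{\mc A,\mc A'\}$, let
$$\Omega_{\mc G}\triangleq\big((u_i)_{i\notin\mc G},\ (z_i^\circ)_{i\in\mc G},\ \sigma\big).$$

\begin{lem}\label{l:rec}
For both choices of $\mc G$, the law of $(K,\Omega_{\mc G})$ is within $2^{-\Omega(n)}$ of the law in which $K$ is uniform and independent of $\Omega_{\mc G}$.
\end{lem}
\begin{proof}
By symmetry take $\mc G=\mc A$. Let $\sigma_{\mc A}$ be the contribution of the blocks of $\mc A$ to the syndrome, and let $O=((z_i^\circ)_{i\in\mc A},\sigma_{\mc A})$. The pair $(a,O)$ is independent of $(u_i)_{i\notin\mc A}$, which includes the uniform element $a'$. These variables together determine $\Omega_{\mc A}$.

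Apply Lemma~\ref{l:tr} with $k=3$ for each value of $a$. After removing a part of mass at most $2^{-M/b^3}$, the law of $(a,O)$ becomes a measure $p'$ with
$$\sum_o\max_ap'(a,o)\leq2^{-m+|\sigma|+O(M/b^2)}.$$
Truncated multiplication by a uniform $a'$ is a universal hash family. The leftover hash lemma \cite{ILL}, applied for each $o$ and followed by the Cauchy--Schwarz inequality, bounds the $\ell_1$ distance on $p'$ by
$$\Big(2^{|K|}\sum_o\max_ap'(a,o)\Big)^{1/2}\leq2^{-m/4},$$
where we used \eqref{e:len}. The removed part adds at most $2\cdot2^{-M/b^3}$.
\end{proof}

\begin{thm}\label{th:det}
For every myopic AVC, every admissible $q_X$ and every rate below $C(q_X)$, there are deterministic codes of all large lengths $n$ with at least that rate and with average error probability $2^{-\Omega(n)}$ against every jammer. They are constructed, encoded and decoded in deterministic time polynomial in $n$.
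\end{thm}
\begin{proof}
Choose $R_0$ and $R_1$ as in Theorem~\ref{th:priv}, with $R$ above the desired rate. Lemma~\ref{l:ok} holds however the key is chosen, so it suffices to bound the probability that each of its hypotheses fails.

Given $(K,\Omega_{\mc G})$ and fresh channel noise, one can generate the remaining $z_i^\circ$, the control words, $z$, $s$, the outputs on control segments, and $(x^\circ,y^\circ)$ on all blocks outside $\mc G$. This procedure is the same for the recycled key and for an independent key.

With $\mc G=\mc A$, it determines K1--K4, D1 and C. With fresh repair samples it also determines M1 and M2, because all positions of $\mc A$ are spoiled. With $\mc G=\mc A'$, it determines D2. By Lemma~\ref{l:rec}, each hypothesis therefore fails with a probability within $2^{-\Omega(n)}$ of its value for an independent key. That value is $2^{-\Omega(n)}$ by the proof of Theorem~\ref{th:priv}, averaged over $v$.
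\end{proof}

\begin{cor}\label{cor:obl}
For every oblivious AVC with $\Lambda^*>\Lambda$, every rate below the capacity in Theorem~\ref{th:cn} is achieved in polynomial time by explicit deterministic codes with average error $2^{-\Omega(n)}$. With private randomness at the encoder, the same holds for the maximal error.
\end{cor}
\begin{proof}
The function $C$ is continuous, and $\Lambda_0$ is either identically infinite or continuous and concave. Mix a maximizer in Theorem~\ref{th:cn} with a small amount of a feasible distribution having $\Lambda_0>\Lambda$. Then mix in a smaller amount of a full-support distribution having $\EE g(X)<\Gamma$. This gives a full-support $q_X$ with $\EE g(X)<\Gamma$, $\Lambda_0(q_X)>\Lambda$, and $C(q_X)$ arbitrarily close to the capacity.

Suppose that $q_X$ were symmetrizable. Then $X'$ would be independent of $X$ and have law $q_X$. The conditional law of $S$ given $X'$ would be a channel $U$ as in the definition of $\Lambda_0$, of cost at most $\Lambda$, which is a contradiction. Since $I(X;Z)=0$, $q_X$ is admissible and Theorem~\ref{th:det} applies.

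For the maximal error, use Theorem~\ref{th:priv} with $R_0$ arbitrarily small, and let the encoder draw $w$ privately.
\end{proof}

\begin{cor}\label{cor:bin}
Let the jammer flip at most a fraction $p\in(0,1/2)$ of the bits after observing any channel $q_{Z|X}$ with $H(X|Z)>h_2(p)$ for uniform $X$. Then the capacity $1-h_2(p)$ is achieved in polynomial time by explicit deterministic codes with average error $2^{-\Omega(n)}$. This covers the binary symmetric observation channel for all $p<q\leq1/2$.
\end{cor}
\begin{proof}
Take $q_X$ uniform, $g=0$, $\ell(s)=s$ and $\Lambda=p$. Every law in $\mc P$ has $\PP[Y\neq X]\leq p$, so Fano's inequality gives $C(q_X)\geq1-h_2(p)>I(X;Z)$. Moreover, $X'\oplus S$ is conditionally independent of $X$ given $Z$. By Fano's inequality again,
$$\PP[Y\neq X']=\PP[X\neq X'\oplus S]>p.$$
So no law in $\mc P$ is symmetric, and Theorem~\ref{th:det} applies. No larger rate is possible, since the jammer can emulate a binary symmetric channel with any crossover probability below $p$.
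\end{proof}

\section{Concluding remarks}\label{s:con}

Soft covering and randomness recycling give explicit deterministic codes for every oblivious AVC of positive capacity covered by \cite{CN}, and for myopic jammers that learn less than the receiver and cannot symmetrize.

Two limitations remain. The running time is polynomial in $n$ for a fixed channel and rate, but its dependence on the gap to capacity is poor because the inner code is found by search. Replacing that code by a polar code as in \cite{CBK} would require an analogue of Lemma~\ref{l:inner}, which we do not have. Our results also say nothing when no input distribution is admissible. That case includes the omniscient bit-flip jammer, whose capacity is unknown.

\appendices

\section{Proof of Lemma~\ref{l:score}}\label{a:score}

The set $\mc P$ is compact and convex, and so is closed under the averaging used below. The real functions $d$ satisfying the first condition in \eqref{e:score} also form a convex set. For each law in $\mc P$, the supremum of $\EE d(X,Y)$ over that set is $I(X;Y)$. The upper bound is Gibbs' inequality. It is approached as $t\downarrow0$ by
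$$d(x,y)=\log\big(t+(1-t)p_{X|Y}(x|y)/q_X(x)\big),$$
with $d=0$ where this is undefined. By the minimax theorem \cite{Sion}, a single $d$ satisfies $\min_{\mc P}\EE d>R+5\epsilon_0$ for some $\epsilon_0\in(0,1]$.

For each law in $\mc P$, subtract the distribution of $(X',X,Y)$ from that of $(X,X',Y)$. These differences form a compact convex set, which excludes zero because $q_X$ is not symmetrizable. Let $F_0$ be a separating functional, and set $F(x,x',y)=F_0(x,x',y)-F_0(x',x,y)$. After scaling, $|F|\leq1$ and $\min_{\mc P}\EE F>3\gamma$ for some $\gamma\in(0,1]$. Small perturbations make $d$ and $F$ rational while preserving these properties.

Suppose that no $\epsilon>0$ works. Then joint types of $(z,s,x')$ that violate the conclusion accumulate at a law with $Z$-marginal $q_Z$ and $\EE\ell(S)\leq\Lambda$. This law defines an element of $\mc P$ that contradicts one of the two strict inequalities. \hfill$\blacksquare$

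\section{Proof of Lemma~\ref{l:inner}}\label{a:inner}

Draw the words $\phi(u)$ independently from $q_X^b$. By \eqref{e:score} and Markov's inequality, each matches a fixed $y$ with probability at most $2^{-b(R+\epsilon_0)}$. The expected number of matches is thus at most $\mu\triangleq4\cdot2^{-\epsilon_0b}$.

\emph{Property (a).} Take $L=\lceil2(\log|\mc Y|+1)/\epsilon_0\rceil$. For large $b$, \eqref{e:ch} bounds the probability of $L$ matches by $2^{-\epsilon_0bL/2}$. A union bound over $y$ gives (a) except with probability $2^{-b}$.

\emph{Property (b).} Fix $(z,s)$. Each of the two probabilities is at most a sum over $u$ of independent terms, namely $\nu_{z,s}[E_1(\{u\})]$ or $\nu_{z,s}[E_2(\{u\})]$. Each sum has mean at most $\mu$.

The terms of the second sum lie in $[0,\theta]$. Take $\theta=\epsilon_0\delta_1/(2\log(2|\mc Z||\mc S|))$. By \eqref{e:ch}, this sum exceeds $\delta_1$ with probability at most $(2|\mc Z||\mc S|)^{-b}$ for large $b$.

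The terms of the first sum are at most $A\triangleq e^{-\epsilon^2b/2}$ by Hoeffding's inequality. By \eqref{e:ch}, this sum exceeds $\sqrt A+\sqrt\mu$ with probability at most $2^{-1/\sqrt A}$. A union bound over $(z,s)$ gives (b).

\emph{A soft covering estimate.} Let $X_1,\dots,X_Q$ be independent with law $q_X^b$, where $Q\geq2^{bR_0}/2$. Let $\psi_{z,t}:\mc X^b\to[0,1]$ be fixed functions, with $t$ in a set of size $2^{O(b)}$. We claim that, except with probability $\exp(-2^{\Omega(b)})$,
\begin{multline}\label{e:sc}
\sum_z\max_t\Big|\frac1Q\sum_kq_{Z|X}(z|X_k)\psi_{z,t}(X_k)\\
-q_Z(z)\,\EE[\psi_{z,t}(X)|Z=z]\Big|\leq2^{-\Omega(b)}.
\end{multline}
Write $R_0=I(X;Z)+3\zeta$, and put $B=2^{b(I(X;Z)+\zeta)}$ and $\Delta=2^{-\zeta b/2}$. Split the terms according to whether the ratio $q_{Z|X}(z|x)/q_Z(z)$ is at most $B$.

For the part with ratio at most $B$, fix $(z,t)$ and divide by $q_Z(z)$. We get an average of independent variables in $[0,B]$ with mean at most one. By Bernstein's inequality, it deviates by more than $\Delta$ with probability at most $2\exp(-Q\Delta^2/(3B))\leq2\exp(-2^{\zeta b}/6)$. This permits a union bound over $(z,t)$.

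For the other part, let $f(x)$ be the conditional probability, given $X=x$, that the ratio exceeds $B$. This part contributes at most $\EE f+\frac1Q\sum_kf(X_k)$. Hoeffding's inequality for the information density gives $\EE f\leq2^{-\Omega(b)}$. Applied again, it shows that the average exceeds $\EE f+\Delta$ with probability at most $\exp(-2Q\Delta^2)$. This proves \eqref{e:sc}.

\emph{Property (c).} Apply \eqref{e:sc} to the words with label $v$, for the constant function $1$ and for the indicators of $\{x_k=x_0\}$ with $k\in[b]$ and $x_0\in\mc X$. The constant function gives the first assertion. Together they give
$$\EE\max_{k,x_0}\big|p_v(X_k=x_0|Z)-q_{X|Z}(x_0|Z_k)\big|\leq2^{-\Omega(b)},$$
and Markov's inequality gives the second.

\emph{Property (d).} For a set $E$ of quadruples, let $\psi_{z,s}(x)$ be the probability that $(z,s,x,Y)\in E$ when $Y$ is the output for $(x,s)$. Its conditional mean given $Z=z$ is $\nu_{z,s}[E]$.

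The sets $E_1(\mc R)$ and $E_2(\mc R)$ depend only on the words indexed by $\mc R$. We may therefore condition on those words and apply \eqref{e:sc} to words outside $\mc R$. Taking $\mc R$ to be the indices with label other than $v$, and using (b), proves the second inequality.

For the first, $\sum_zq_Z(z)\max_s\nu_{z,s}[E_0]\leq2^{-\Omega(b)}$ by Hoeffding's inequality, so \eqref{e:sc} handles $E_0$. For each coordinate $k$ of $w$ and each bit $\beta$, let $\mc U_{k,\beta}=\{(v,w):w_k=\beta\}$. Apply \eqref{e:sc} to the words of $\mc U_{k,\beta}$ with $E=E_1(\mc U\setminus\mc U_{k,\beta})$, and use (b). Every index other than $(v,w)$ lies outside $\mc U_{k,w_k}$ for some $k$. Summing the $O(b)$ resulting bounds proves the first inequality.

We have applied \eqref{e:sc} only $2^{O(b)}$ times. All four properties thus hold together with probability tending to one, for a small enough $c_0$. \hfill$\blacksquare$

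\section{Proof of Lemma~\ref{l:outer}}\label{a:outer}

Part (a) is provided by concatenated binary linear codes of high rate \cite{For,Jus}.

For (b), we use the following form of the Johnson bound. Suppose that $Q$ words of length $l$ pairwise agree in at most $\zeta l$ coordinates, and that each has at least $\beta l$ coordinates in lists of size $L'$. For each of the at most $L'l$ list entries, count the words that use it. The sum of the squared counts is at least $Q^2\beta^2l/L'$ and at most $Ql+Q^2\zeta l$. Hence $Q\leq2L'/\beta^2$ when $\zeta\leq\beta^2/(2L')$.

Set $\beta=\alpha/10$, $\zeta=\beta^2/(2L')$, $J_1=2L'/\beta^2$ and $\zeta'=\beta^2/(2J_1)$. For $m\geq2/\zeta$, a greedy search gives a code of length $l=\lceil2\log M/(m\zeta)\rceil$ over $\{0,1\}^m$ with at least $2^{m\zeta l/2}$ words and pairwise agreement at most $\zeta l$. The search takes time polynomial in $M$. Concatenate this code with a Reed--Solomon code of length $M_1=\lfloor M/l\rfloor$ and dimension $\lfloor\zeta'M_1\rfloor$ over the field with $2^{\lfloor m\zeta l/2\rfloor}$ elements, and pad to length $M$. For large $M$, the rate is at least $\rho=\zeta\zeta'/4$ and the pairwise agreement is at most $(\zeta+\zeta')M+l\leq\alpha M/4$.

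A codeword with $\alpha M/4$ coordinates in the lists has at least $\beta M_1$ inner words with at least $\beta l$ such coordinates each. Exhaustive search finds the at most $J_1$ possibilities for each inner word. The Guruswami--Sudan algorithm \cite{GSu}, which is deterministic in characteristic two, finds all outer codewords with more than $\sqrt{J_1\zeta'}M_1$ coordinates in these lists. This threshold is below $\beta M_1$. By the Johnson bound, at most $J=2J_1/\beta^2$ codewords qualify.

For (c), the prime number theorem in arithmetic progressions gives a prime $p\equiv1\pmod4$ with $b\leq p+1\leq(1+o(1))b$. For large primes $q\equiv1\pmod4$ such that $p$ is a nonresidue modulo $q$, the graphs of \cite{LPS} are bipartite and $(p+1)$-regular, with $q(q^2-1)/2$ vertices per side. Their girth tends to infinity and their nontrivial singular values are at most $2\sqrt p$. Consecutive such primes $q$ have ratio tending to one. Delete $p+1-b$ perfect matchings. The nontrivial singular values are then at most $2\sqrt p+p+1-b=o(b)$. Chebyshev's inequality gives the claim, with $\lambda_b$ the square of this bound divided by $b^2$. \hfill$\blacksquare$

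\end{document}
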